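\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
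\DeclareMathOperator{\ord}{ord}

\title{Isolated non-$S_3$ terminal singularities in dimension $\sqrt{2p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\textsc{Abstract.} In every characteristic $p>0$ we construct isolated $\bQ$-factorial terminal singularities of depth two and dimension $\max\{3,\lceil\sqrt{2p}\,\rceil\}$. We also obtain canonical singularities that are not Cohen--Macaulay in every dimension $n\geq 4$ with $p\leq n(n+3)/2$. In particular, four is the least dimension of a non-Cohen--Macaulay terminal singularity for $p=7,11$, and of a canonical one for $p=13$. The examples are quotients of regular varieties by $1$-foliations of rank one. For such quotients we show that the order $\sqrt p$ is optimal, and that so is the bound $p\leq 13$ for fourfolds.
\end{quote}

\tableofcontents

\section{Introduction}
Terminal singularities are Cohen--Macaulay in characteristic $0$, but in characteristic $p>0$ they may even fail Serre's condition $S_3$. This article is concerned with how small the dimension of such a singularity can be in terms of $p$.

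Totaro found isolated examples of dimension $2p+2$ for $p>2$, and of dimension $3$ for $p\leq 5$ \cite{Tot19,Tot24}. For $p>5$ there are no examples in dimension $3$, since klt threefolds are then Cohen--Macaulay \cite{ABL22}. Posva lowered the general bound by means of $\alpha_p$-quotients: there are isolated $\bQ$-factorial non-$S_3$ singularities that are terminal of dimension $p+1$, or canonical of dimension $\max\{p,3\}$ \cite[Theorem 1]{Pos25}. We replace these linear bounds by a square root.

\begin{thmintro}[Theorems \ref{thm:first} and \ref{thm:second}]\label{intro:isolated}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $n\geq 3$. Assume that
$$p<\frac{n(n+1)}{2},\qquad\text{or that $n$ is even and}\quad p\leq \frac{n(n+3)}{2}-2 .$$
Then there is an isolated $\bQ$-factorial terminal singularity over $k$ of dimension $n$ and depth $2$. In particular, there is one of dimension $\max\{3,\lceil\sqrt{2p}\,\rceil\}$.
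\end{thmintro}

Among singularities that are not necessarily isolated, the smallest examples known to us for $p>5$ are the linear $\bZ/p$-quotients of Yasuda \cite{Yas19} and the linear $\alpha_p$-quotients of Posva and Yasuda \cite{PY26}. Their singular loci have positive dimension, and in dimension $n$ they can be canonical only if $p\leq n(n-1)/2$. The next statement, which contains the second case of Theorem \ref{intro:isolated}, goes beyond that range. For each $p\geq 11$ it gives a canonical example whose dimension is smaller by two.

\begin{thmintro}[Theorem \ref{thm:second}]\label{intro:Cartier}
Let $n\geq 4$ and $n+2\leq p\leq n(n+3)/2$. Then there is a $\bQ$-factorial canonical singularity $(\mathbf 0\in Y)$ over $k$ of dimension $n$ such that:
\begin{enumerate}
\item $K_Y$ is Cartier and $\depth\sO_{Y,\mathbf 0}\leq 3$, so $Y$ is not Cohen--Macaulay;
\item $Y$ is terminal if $p\leq n(n+3)/2-2$;
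\item if $n$ is even, the singularity is isolated and has depth $2$.
\end{enumerate}
\end{thmintro}

The primes $p\leq n+1$ fall under the first case of Theorem \ref{intro:isolated}. Together with \cite{ABL22}, Theorem \ref{intro:Cartier} shows that \emph{the least dimension of a non-Cohen--Macaulay terminal singularity is exactly $4$ for $p=7$ and $11$, and that of a canonical one is exactly $4$ for $p=7,11$ and $13$}. The table compares the dimensions of terminal examples.

\begin{center}
\medskip
\begin{tabular}{l|ccccccc}
$p$ & $7$ & $11$ & $13$ & $17$ & $19$ & $23$ & $101$\\ \hline
isolated, depth $2$: \cite{Pos25} & $8$ & $12$ & $14$ & $18$ & $20$ & $24$ & $102$\\
isolated, depth $2$: Theorem \ref{intro:isolated} & $4$ & $4$ & $5$ & $6$ & $6$ & $6$ & $14$\\ \hline
not Cohen--Macaulay: \cite{Yas19,PY26} & $5$ & $6$ & $6$ & $7$ & $7$ & $8$ & $15$\\
not Cohen--Macaulay: Theorem \ref{intro:Cartier} & $4$ & $4$ & $5$ & $5$ & $6$ & $6$ & $13$
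\end{tabular}
\medskip
\end{center}

Like those of \cite{Pos25,PY26}, our examples are quotients of regular varieties by $1$-foliations of rank one. No construction of this kind can do better than the order $\sqrt p$:

\begin{thmintro}[Theorem \ref{thm:bound}]\label{intro:bound}
Let $\sF$ be a $1$-foliation of rank one on a regular variety $X$ of dimension $n$. If $X/\sF$ is klt and not Cohen--Macaulay, then $p\leq n(3n-1)/2$. For $n=4$, such a quotient exists if and only if $p\leq 13$.
\end{thmintro}

\medskip
Here is an outline of the constructions. Suppose that a $p$-closed derivation $\partial$ on $\bA^n$ has degree one for some weights $w_1,\dots,w_n$. The weighted blow-up of the origin then induces a divisor over $\bA^n/\partial$ with discrepancy $\sum_i w_i-p$. So we look for derivations with large weights and mild singularities outside the origin. Posva's derivation $\sum_i x_i^2\partial_{x_i}$ has weights $(1,\dots,1)$. It is symmetric in the $x_i$, so it descends to the space of monic polynomials $\prod_i(z-x_i)$, where the weights are $(1,2,\dots,n)$. This is our first example. For the second one we take $n+1$ roots with sum zero, and correct the derivation by a translation so that it preserves this condition. The weights become $(2,3,\dots,n+1)$. For $n=2$ and $p=5$, the same recipe produces the rational double point $E_8^0$.

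The second derivation need not define an $\alpha_p$-action, so the depth criterion used in \cite{Pos25} is not available. We replace it by a duality for a $2$-periodic complex (Proposition \ref{prop:depth}), and this is where the parity of $n$ comes in. The analysis of discrepancies starts from the formulas of \cite{Pos23}, as in \cite{Pos25}; weighted blow-ups were used for this purpose in \cite{PY26}. It leads to an estimate of Reid--Tai type (Proposition \ref{prop:RT}).

\medskip
The gain over the non-isolated linear examples is additive, and Theorems \ref{intro:Cartier} and \ref{intro:bound} do not meet for $n\geq 5$. The following problems remain open.

\begin{question}
Let $n\geq 4$ and $p>n(n+3)/2$.
\begin{enumerate}
\item \emph{Is every klt quotient of a regular $n$-fold by a $1$-foliation of rank one Cohen--Macaulay?} By Theorem \ref{intro:bound} this holds if $n=4$ or $p>n(3n-1)/2$.
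\item \emph{Is every klt singularity of dimension $n$ Cohen--Macaulay?} We prove nothing in this direction. As far as we know, the question is open even for $p\gg n$ (see \cite{Tot19}).
\end{enumerate}
\end{question}

\section{Preliminaries}

\subsection{Conventions and notations}
The base field $k$ is algebraically closed of characteristic $p>0$.
\begin{enumerate}
\item For the singularities of the MMP we follow \cite{Kol13}. The discrepancy of a divisor $F$ over $Y$ is $a(F;Y)$, and its log discrepancy is $A(F;Y)=a(F;Y)+1$. Thus $Y$ is terminal (resp.\ canonical, klt) if $A(F;Y)>1$ (resp.\ $\geq 1$, $>0$) for every exceptional divisor $F$ on every normal birational model of $Y$. Log discrepancies are extended linearly to positive rational multiples of divisorial valuations.
\item The value of a derivation $\partial$ at a closed point $x$ is a tangent vector $\partial(x)$. If it is zero, the \emph{linear part} of $\partial$ at $x$ is the induced endomorphism of $\fm_x/\fm_x^2$.
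\item The fractional part of $b\in\bQ$ is denoted by $\{b\}$.
\end{enumerate}

\subsection{1-Foliations of rank one}
Let $X$ be a regular variety of dimension $n\geq 2$. A $1$-foliation of rank one is a saturated invertible subsheaf $\sF\subset T_X$ whose local generators $\partial$ are $p$-closed, that is, $\partial^p=h\partial$ for some function $h$. This function is regular, and $\partial h=0$ because $\partial$ commutes with $\partial^p$. The quotient $q\colon X\to Y=X/\sF$ is defined by $\sO_Y=\ker\partial$. It is a finite homeomorphism of degree $p$, and $Y$ is normal and $\bQ$-factorial. We need the following two known results.

\begin{proposition}[{\cite{RS76}, \cite[Lemma 2.5.10, Proposition 4.1.1]{Pos23}}]\label{prop:local}
Let $\partial$ generate $\sF$ at a closed point $x$, and let $y=q(x)$.
\begin{enumerate}
\item If $\partial(x)\neq 0$, then $Y$ is regular at $y$. There are regular parameters $z,z_2,\dots,z_n$ at $x$ such that $z^p,z_2,\dots,z_n$ are regular parameters at $y$ and $\sO_{X,x}=\bigoplus_{i=0}^{p-1}\sO_{Y,y}z^i$.
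\item If $\partial(x)=0$ and the linear part is not nilpotent, then $h(x)\neq 0$. \'Etale-locally at $y$, the variety $Y$ is a toric quotient $\bA^n/\mu_p$ whose weights are proportional to the eigenvalues of the linear part. In particular it is Cohen--Macaulay at $y$.
\end{enumerate}
\end{proposition}

In case (b) one calls $x$ a \emph{multiplicative} zero. The \'etale chart is obtained by dividing $\partial$ by a $(p-1)$-th root of $h$ and taking regular parameters that are eigenfunctions.

Let $E$ be a divisor over $X$, lying on a normal model $X'$. The discrepancy $a(E;\sF)$ is minus the order of vanishing along $E$ of a local generator of $\sF$, viewed as a rational section of $T_{X'}$. We say that $E$ is \emph{invariant} if the induced foliation on $X'$ is generically tangent to $E$.

\begin{theorem}[{\cite[Corollary 1, Theorem 4.2.5]{Pos23}}]\label{thm:Posva}
With the notations as above:
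\begin{enumerate}
\item If all zeros of $\sF$ are multiplicative and $D\subset X$ is a regular invariant divisor, then $(Y,q(D))$ is lc.
\item Let $E$ be a divisor over $X$ and $F$ the induced divisor over $Y$. Put $e=1$ if $E$ is invariant and $e=p$ otherwise. Then $\ord_E|_{K(Y)}=e\cdot\ord_F$ and
$$e\cdot a(F;Y)=a(E;X)+(p-1)\cdot a(E;\sF).$$
\end{enumerate}
\end{theorem}

We apply this to weighted blow-ups.

\begin{lemma}\label{lem:blowup}
Let $\partial$ generate $\sF$ at a closed point with regular parameters $u_1,\dots,u_n$. Let $w_1,\dots,w_n$ be positive integers with greatest common divisor $1$ and sum $t$. Let $E$ be the exceptional divisor of the corresponding weighted blow-up, and $F$ the induced divisor over $Y$. Assume that $\ord_E(\partial u_i)\geq w_i+1$ for all $i$.
\begin{enumerate}
\item If $Y$ is klt, then $p\leq t$.
\item Suppose that $X=\Spec k[u_1,\dots,u_n]$, that each $\partial u_i$ is homogeneous of degree $w_i+1$, and that $\partial$ is not proportional to $\sum_i w_iu_i\partial_{u_i}$. Then $\ord_F=\ord_E|_{K(Y)}$ and $A(F;Y)=t+1-p$.
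\end{enumerate}
\end{lemma}
\begin{proof}
We have $a(E;X)=t-1$. A Laurent monomial $\pi$ of weight one in the $u_i$ is a uniformizer along $E$, and the derivations $u_i\partial_{u_i}$ are regular and tangent to $E$ at its generic point. By assumption, the same is true of
$$\psi=\frac{\partial}{\pi}=\sum_i \frac{\partial u_i}{\pi u_i}\cdot u_i\partial_{u_i}.$$
If $E$ is invariant, this gives $a(E;\sF)\leq -1$ and $a(F;Y)\leq t-p$. If it is not, then $\psi$ must vanish along $E$, so $a(E;\sF)\leq -2$ and $a(F;Y)\leq (t+1-p)/p-1$. In both cases $a(F;Y)>-1$ forces $p\leq t$.

In (b) the coefficients of $\psi$ are homogeneous of degree zero, and they are not proportional to $(w_i)_i$. Hence $\psi$ restricts to a non-zero derivation of $K(E)$. So $E$ is invariant and $a(E;\sF)=-1$.
\end{proof}

\section{Quotients by weighted homogeneous derivations}\label{sec:homogeneous}
Let $n\geq 3$ and $R=k[u_1,\dots,u_n]$. We grade $R$ by positive weights $w_i=\deg u_i$ that are prime to $p$ and have greatest common divisor $1$. The Euler derivation $\eps=\sum_iw_iu_i\partial_{u_i}$ on $X=\Spec R$ vanishes only at the origin.

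\begin{definition}
A derivation $\partial$ of $R$ is \emph{admissible} if:
\begin{enumerate}
\item it is $p$-closed, homogeneous of degree one, and not proportional to $\eps$ over $K(X)$;
\item its zero locus has codimension $\geq 2$, and its linear part is not nilpotent at any zero other than the origin.
\end{enumerate}
\end{definition}

Throughout this section $\partial$ is admissible. It generates a $1$-foliation, and we put
$$S=\ker(\partial\colon R\to R),\qquad q\colon X\to Y=\Spec S,\qquad t=\sum_i w_i,\qquad \nu=t+1-p.$$
The ring $S$ is graded, and we denote by $\fm$ the ideal of the vertex $\mathbf 0\in Y$. We have $\partial^p=h\partial$ with $h\in S$ homogeneous of degree $p-1$.

\subsection{Depth}
The first item below is a special case of \cite[Remark 2.5.4]{Pos23}. The other two allow $h\neq 0$.

\begin{proposition}\label{prop:depth}
With the notations as above:
\begin{enumerate}
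\item If $h=0$, then $\depth S_\fm=2$.
\item If $n\geq 4$, then $\depth S_\fm\leq 3$.
\item Assume that the divergence $\sum_i\partial_{u_i}(\partial u_i)$ is zero. Then $\omega_Y\cong\sO_Y$. If moreover $n$ is even, then $\depth S_\fm=2$.
\end{enumerate}
\end{proposition}
\begin{proof}
The $S$-linear operator $T=\partial^{p-1}-h$ satisfies $T\partial=\partial T=0$. Consider the complex
$$K^\bullet\colon\quad\cdots\longrightarrow R\xrightarrow{\ \partial\ }R\xrightarrow{\ T\ }R\xrightarrow{\ \partial\ }R\longrightarrow\cdots$$
in which $\partial$ starts from the even degrees. Its cohomology is $H^+=S/T(R)$ in even degrees and $H^-=\ker T/\partial(R)$ in odd degrees. Since $T$ raises degrees, $1\notin T(R)$ and so $H^+\neq 0$.

\medskip
\textsc{Step 1: $H^+$ and $H^-$ have finite length.}
We localize at a closed point $x\neq 0$ and check exactness. If $\partial(x)=0$ then $h$ is a unit. The polynomials $\zeta$ and $\zeta^{p-1}-h$ are then comaximal, and their product vanishes at $\zeta=\partial$, which gives exactness.

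If $\partial(x)\neq 0$, take $z$ as in Proposition \ref{prop:local}(a), so that $\partial=c\,\partial_z$ with $c$ a unit. The value of $T(z^{p-1})$ at $x$ is $(p-1)!\,c(x)^{p-1}\neq 0$. Hence $T$ maps onto $S$, and its kernel is a direct summand of rank $p-1$. It contains the direct summand $\partial(R)=c\cdot\bigoplus_{i\leq p-2}Sz^i$ of the same rank, so the two are equal.

\medskip
\textsc{Step 2: Local cohomology.}
The modules $S$ and $\ker T$ have depth $\geq 2$ at $\fm$, being kernels of endomorphisms of $R$. Consider the exact sequences
\begin{gather*}
0\to S\to R\to\partial(R)\to 0,\qquad 0\to\partial(R)\to\ker T\to H^-\to 0,\\
0\to\ker T\to R\to T(R)\to 0,\qquad 0\to T(R)\to S\to H^+\to 0.
\end{gather*}
As $R$ has depth $n\geq 3$, the first two give
$$H^2_\fm(S)\cong H^1_\fm(\partial(R))\cong H^-.$$
If $h=0$, then $1$ defines a non-zero class in $H^-$, which proves (a). If $n\geq 4$, the four sequences give in turn
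$$H^3_\fm(S)\cong H^2_\fm(\partial(R))\cong H^2_\fm(\ker T)\cong H^1_\fm(T(R))\cong H^+\neq 0,$$
which proves (b).

\medskip
\textsc{Step 3: Duality.}
Assume that the divergence is zero. The ring $R$ is free over $C=k[u_1^p,\dots,u_n^p]$ on the monomials with exponents $<p$. Let $\Phi\colon R\to C$ be the coefficient of $(u_1\cdots u_n)^{p-1}$. It generates the $R$-module $\Hom_C(R,C)$, so the pairing $\Phi(fg)$ is perfect. We have $\Phi\circ\partial_{u_i}=0$ and $\partial f=\sum_i\partial_{u_i}(f\cdot\partial u_i)$, hence $\Phi\circ\partial=0$. It follows that the transpose of $\partial$ is $-\partial$, and that the transpose of $T$ is $T$. Therefore
$$H^0(\Hom_C(K^\bullet,C))\cong H^-.$$
Since $C$ has a finite injective resolution, there is a convergent spectral sequence
$$\Ext^i_C(H^{-j}(K^\bullet),C)\Longrightarrow H^{i+j}(\Hom_C(K^\bullet,C)).$$
By Step 1 its terms vanish for $i\neq n$, so $H^-\cong\Ext_C^n(H^n(K^\bullet),C)$. For $n$ even this is $\Ext^n_C(H^+,C)\neq 0$, and $\depth S_\fm=2$ by Step 2.

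Finally, let $U\subset Y$ be the image of the locus where $\partial$ does not vanish. Over $U$ the map $T$ identifies $R/\partial(R)$ with $S$. So $\Phi=\varphi\circ T$ for a section $\varphi$ of $\omega_S=\Hom_C(S,C)$ over $U$. Under the isomorphism $\Hom_C(R,C)\cong\Hom_S(R,\omega_S)$, the map $\Phi$ corresponds to $f\mapsto T(f)\varphi$. If $\varphi$ vanished at a point $y\in U$, then locally $\Phi$ would lie in $\fm_y\cdot\Hom_C(R,C)$, which is impossible for a generator. Thus $\varphi$ trivializes $\omega_U$. Since $Y\setminus U$ has codimension $\geq 2$, we get $\omega_Y\cong\sO_Y$.
\end{proof}

\subsection{Discrepancies}
The discrepancies over the vertex are governed by the $\bG_m$-orbits in $X\setminus\{0\}$. The orbits to which $\partial$ is tangent play a special role.

\begin{definition}
A closed point $x\neq 0$ is \emph{radial} if $\partial(x)=\lambda\eps(x)$ for some $\lambda\in k^\times$. Then $\eps-\partial/\lambda$ vanishes at $x$, and by homogeneity it is tangent to the orbit of $x$. The \emph{exponents} $c_2,\dots,c_n$ of $x$ are the eigenvalues of its linear part on the conormal space of the orbit.
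\end{definition}

On the orbit $s\mapsto s\cdot x$ we have $\eps-\partial/\lambda=(s-s^2)\partial_s$. So the remaining eigenvalue of the linear part is $-1$. In the theory of differential equations these eigenvalues are known as Kovalevskaya exponents \cite{Yos83}.

Let $x\neq 0$ be a closed point with $\partial(x)\neq 0$. Then $Y$ is regular at $q(x)$, and the reduced orbit of $q(x)$ is a smooth curve with homogeneous ideal. We can therefore choose homogeneous elements $f_2,\dots,f_n\in S$ that generate this ideal at $q(x)$. We call them \emph{transversal parameters} at $x$.

For any closed point $x\neq 0$, we say that $b\in\bQ$ is \emph{integral at $x$} if $b\deg f\in\bZ$ for every homogeneous $f\in S$ with $f(x)\neq 0$.

\begin{lemma}\label{lem:weights}
Assume that $\partial(x)\neq 0$. Let $f_2,\dots,f_n$ be transversal parameters at $x$, and let $b$ be integral at $x$.
\begin{enumerate}
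\item If $x$ is not radial, then $\sum_{i=2}^n\{-b\deg f_i\}\geq\sum_{i=1}^n\{-bw_i\}-\{b\}$.
\item If $x$ is radial, then $pb\in\bZ$, and the exponents of $x$ are the classes of the $\deg f_i$ modulo $p$. In particular they belong to $\bF_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $y=q(x)$ and $m=\gcd\{w_i\mid u_i(x)\neq 0\}$. A homogeneous element of $R$ that does not vanish at $x$ has degree divisible by $m$. Since $u_i^p\in S$, we have $pmb\in\bZ$. By Proposition \ref{prop:local}(a), the cotangent map
$$q^*\colon\fm_y/\fm_y^2\longrightarrow\fm_x/\fm_x^2$$
has kernel spanned by $z^p$, and its image is the annihilator $\partial(x)^\perp$.

(a) Here $\eps(x)$ is not a multiple of $\partial(x)$. So there is a homogeneous $f\in S$ with $(\eps f)(x)=\deg f\cdot f(x)\neq 0$. As $p\nmid\deg f$ and $b\deg f\in\bZ$, we get $mb\in\bZ$. Thus $c\mapsto\{-bc\}$ is a non-negative function on $\bZ/m$.

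Both cotangent spaces are $\bZ/m$-graded, and $q^*$ respects the gradings. The source has basis $df,df_2,\dots,df_n$, of degrees $0,\deg f_2,\dots,\deg f_n$. The target has degrees $w_1,\dots,w_n$. Since $\partial$ has degree one, the linear form $\partial(x)$ is supported in degree $-1$. So the degrees of $\partial(x)^\perp$ are the $w_i$ with one occurrence of $-1$ removed. They all occur in the source, with at least the same multiplicities, and the inequality follows.

(b) If $u_i(x)\neq 0$ then $(\partial u_i)(x)=\lambda w_iu_i(x)\neq 0$. So $m$ divides both $w_i$ and $w_i+1$. Hence $m=1$ and $pb\in\bZ$.

Let $O$ be the orbit of $x$. Its conormal space at $x$ is $\partial(x)^\perp$, and $z|_O$ is a uniformizer. Functions from $Y$ restrict on $O$ to constants of the non-zero derivation $\partial|_O$, that is, to $p$-th powers. So the elements of $\fm_y^2+(f_2,\dots,f_n)$ vanish on $O$ to order $\geq 2p$, and $z^p$ is not one of them. Therefore $q^*$ maps $df_2,\dots,df_n$ to a basis of the conormal space. It remains to note that $(\eps-\partial/\lambda)f_i=\deg f_i\cdot f_i$.
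\end{proof}

\begin{proposition}\label{prop:RT}
Let $F$ be a divisor over $Y$ with center $\mathbf 0$. Then there are a closed point $x\neq 0$ and a rational number $b>0$, integral at $x$, such that $A(F;Y)\geq\nu b$. Moreover:
\begin{enumerate}
\item if $\partial(x)\neq 0$ and $x$ is not radial, then $A(F;Y)\geq \nu b-\{b\}+\sum_{i=1}^n\{-bw_i\}$;
\item if $x$ is radial with exponents $c_i$, then $pb\in\bZ$ and $A(F;Y)\geq\nu b+\sum_{i=2}^n\{-bc_i\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $v=\ord_F$. Let $b$ be the minimum of $v(f)/\deg f$ over the non-zero homogeneous $f\in\fm$. It is attained on any finite set of homogeneous generators of $S$, so it is a positive rational number. Extend $v$ to $K(Y)(\tau)$ by
$$v'\Big(\sum_jg_j\tau^j\Big)=\min_j\,\big(v(g_j)+jb\big).$$
If $F$ lies on the model $Z$ of $Y$, then $v'$ is the monomial valuation with weights $(1,b)$ along the divisors $F\times\bA^1$ and $(\tau=0)$ of $Z\times\bA^1$. In particular it is a rational multiple of a divisorial valuation.

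For homogeneous $f\in S$ put $f'=\tau^{-\deg f}f$. These elements span a copy $S'$ of $S$. The variety $W=\Spec S'[\tau]\cong Y\times\bA^1$ has function field $K(Y)(\tau)$, and we identify its divisor $W_0=(\tau=0)$ with $Y$. By the choice of $b$, the valuation $v'$ has a center on $W$. This center is contained in $W_0$ and is not the vertex. Choose $x\neq 0$ such that $q(x)$ belongs to it. If $f\in S$ is homogeneous and $f(x)\neq 0$, then $v'(f')=0$, so $b\deg f=v(f)\in\bZ$. Thus $b$ is integral at $x$.

We claim that
\begin{equation}\label{eq:cone}
A(F;Y)=\nu b+A(v';W,W_0).
\end{equation}
Choose $N>0$ such that $NK_Y$ is Cartier. The graded invertible module of sections of $NK_Y$ has a homogeneous generator $\sigma$, of degree $N\nu'$ say. We have $df'\wedge d\tau=\tau^{-\deg f}df\wedge d\tau$ for homogeneous $f$. So $N(K_W+W_0)$ is generated by
$$\tau^{-N\nu'}\cdot\sigma\wedge(d\tau/\tau)^{\otimes N}.$$
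Near the generic point of $F\times\{0\}\subset Z\times\bA^1$, the form $\sigma\wedge(d\tau/\tau)^{\otimes N}$ is a generator of $N(K_{Z\times\bA^1}+F\times\bA^1+(\tau=0))$ multiplied by the $NA(F;Y)$-th power of an equation of $F$. The valuation $v'$ has log discrepancy zero for this normal crossing pair. Hence $A(v';W,W_0)=A(F;Y)-\nu'b$. To identify $\nu'$, apply this equality to the divisor of Lemma \ref{lem:blowup}(b). For that divisor $b=1$ and $v'=\ord_{W_0}$, so $\nu'=t+1-p=\nu$. This proves \eqref{eq:cone}.

The variety $W$ is the quotient of $X\times\bA^1$ by $\partial$, and $X\times\{0\}$ is invariant. By Theorem \ref{thm:Posva}(a) the pair $(W,W_0)$ is lc away from $\{\mathbf 0\}\times\bA^1$, so $A(F;Y)\geq\nu b$.

Suppose that $\partial(x)\neq 0$, and let $f_2,\dots,f_n$ be transversal parameters at $x$. Near $(q(x),0)$ the variety $W$ is regular and $(\tau f_2'\cdots f_n'=0)$ is a simple normal crossing divisor. This pair is lc, so
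$$A(v';W,W_0)\geq\sum_{i=2}^nv'(f_i').$$
Each $v'(f_i')=v(f_i)-b\deg f_i$ is non-negative and $v(f_i)\in\bZ$. Therefore $v'(f'_i)\geq\{-b\deg f_i\}$, and we conclude by Lemma \ref{lem:weights}.
\end{proof}

\section{Non-$S_3$ singularities from spaces of polynomials}
For $1\leq d<p$, let $M_d=\bA^d/\mathfrak S_d\cong\bA^d$ be the space of monic polynomials $Q=\prod_{i=1}^d(z-x_i)$. The power sums $s_j=\sum_ix_i^j$ with $1\leq j\leq d$ are coordinates on $M_d$, and we give $s_j$ the weight $j$. For $\phi\in k[z]$, the symmetric derivation $\sum_i\phi(x_i)\partial_{x_i}$ descends to a derivation $\xi_\phi$ on $M_d$. For instance, $\xi_1$ generates the translations of the roots and $\xi_z=\eps$.

\begin{lemma}\label{lem:polynomials}
Let $Q=\prod_\alpha(z-\alpha)^{r_\alpha}$, where the $\alpha$ are distinct and $r_\alpha\geq 1$. Then $\xi_\phi$ vanishes at $Q$ if and only if $\phi(\alpha)=0$ for all $\alpha$. In that case:
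\begin{enumerate}
\item the eigenvalues of its linear part are the $j\phi'(\alpha)$ with $1\leq j\leq r_\alpha$;
\item those with $j\geq 2$ are its eigenvalues on the conormal space of the stratum $\Sigma$ of polynomials that have the same multiplicities as $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The multiplication map $\prod_\alpha M_{r_\alpha}\to M_d$ is \'etale at the point $((z-\alpha)^{r_\alpha})_\alpha$, since the factors are coprime. It is compatible with $\xi_\phi$. After a translation we may thus assume that $Q=z^d$. Writing $\phi=\sum_l\phi_lz^l$, we have
$$\xi_\phi(s_j)=j\,(\phi_0s_{j-1}+\phi_1s_j+\phi_2s_{j+1}+\cdots),$$
where $s_0=d\neq 0$, and $s_j\in\fm_Q^2$ for $j>d$. So $\xi_\phi$ vanishes at $Q$ if and only if $\phi_0=0$. Its linear part is then triangular with diagonal entries $j\phi_1$. The conormal space of $\Sigma=\{(z-\alpha)^d\mid\alpha\in k\}$ at $Q$ is spanned by $ds_2,\dots,ds_d$.
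\end{proof}

\subsection{First example: $p<n(n+1)/2$}
Let $n\geq 3$ and $d=\min\{n,p-1\}$. We put
$$X=M_d\times(M_1)^{n-d},\qquad (w_1,\dots,w_n)=(1,2,\dots,d,1,\dots,1).$$
Let $\partial$ be the derivation that acts as $\xi_{z^2}$ on each factor. In other words, it is the restriction to $k[x_1,\dots,x_n]^{\mathfrak S_d}$ of the derivation $\sum_ix_i^2\partial_{x_i}$ of \cite{Pos25}. We have $\partial^p=0$, because $(x^2\partial_x)^p(x)=p!\,x^{p+1}=0$. By Lemma \ref{lem:polynomials} the origin is the only zero of $\partial$, and $\partial$ is not proportional to $\eps$. So $\partial$ is admissible.

\begin{theorem}\label{thm:first}
If $p<n(n+1)/2$, then the $\alpha_p$-quotient $Y=X/\partial$ is $\bQ$-factorial and terminal. It is regular away from $\mathbf 0$, and $\depth\sO_{Y,\mathbf 0}=2$.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:local}(a) and \ref{prop:depth}(a), we only have to show that $A=A(F;Y)>1$ for every divisor $F$ with center $\mathbf 0$.

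First we check that $t>p$, that is, $\nu\geq 2$. If $d=n$ this is the assumption. If $p=2$ then $t=n\geq 3$. In the remaining case $p\geq 3$ and $d=p-1<n$, so $t\geq p(p-1)/2+1>p$.

Take $x$ and $b$ as in Proposition \ref{prop:RT}. Since $A\geq 2b$, we may assume that $0<b<1$. If $x$ is not radial, then
$$A\geq 2b-b+(1-b)+\sum_{i\geq 2}\{-bw_i\}=1+\sum_{i\geq 2}\{-bw_i\}.$$
The last sum is positive, because $\gcd(w_2,\dots,w_n)=1$ for $n\geq 3$.

Suppose that $x$ is radial. Then $\eps-\partial/\lambda$ acts as $\xi_\phi$ on each factor, with $\phi=z-z^2/\lambda$. By Lemma \ref{lem:polynomials} all the roots $x_i$ lie in $\{0,\lambda\}$, and at least one equals $\lambda$. We have $\phi'(0)=1$ and $\phi'(\lambda)=-1$. If some root is zero, then $1$ is an exponent and $A\geq 2b+(1-b)>1$. Otherwise the exponents are $-w_2,\dots,-w_n$, and
$$A\geq 2b+\sum_{i\geq 2}\{bw_i\},\qquad pb\in\bZ.$$
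If $db<1$, this gives $A\geq b(t+1)\geq(t+1)/p>1$. If $db\geq 1$, choose $1\leq j<d$ with $jb<1\leq(j+1)b$. The second inequality is strict, as $1<j+1<p$. For $j=1$ we get $A\geq 2b>1$, and for $j\geq 2$ we get $A\geq 2b+jb>1$.
\end{proof}

\subsection{Second example: $p\leq n(n+3)/2$}
Let $n\geq 4$ and $d=n+1$, and assume that $p>d$. We put
$$X=(s_1=0)\subset M_d,\qquad \partial=\xi_{z^2}-\frac{s_2}{d}\,\xi_1 .$$
Since $\partial s_1=0$, this defines a derivation of degree one of $R=k[s_2,\dots,s_d]$. Here
\begin{equation}\label{eq:numerics}
t=\frac{n(n+3)}2,\qquad p+\nu=t+1=\frac{d(d+1)}2 .
\end{equation}

\begin{claim}\label{claim:closed}
$\partial$ is $p$-closed and has zero divergence.
\end{claim}
\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}
The divergence is homogeneous of degree one, and $R$ has no non-zero element of that degree.

On the hyperplane $H=(\sum_ix_i=0)\subset\bA^d$, our derivation lifts to $D=\sum_i(x_i^2-s_2/d)\partial_{x_i}$. It satisfies
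$$D(x_i-x_j)=(x_i+x_j)(x_i-x_j).$$
Hence $D$ kills the $d-3$ cross-ratios of $(x_1,x_2,x_3,x_i)$ with $4\leq i\leq d$. It also kills $\Delta=\prod_{i<j}(x_i-x_j)$, because $D\Delta=(d-1)s_1\Delta$. The differentials of the cross-ratios are independent on $\bA^d$. They remain so on $H$, since cross-ratios are translation invariant. They vanish on the Euler derivation, whereas $d\Delta$ does not, as $\deg\Delta=d(d-1)/2$ is prime to $p$. So $D$ kills $n-1$ functions with independent differentials. The derivation $D^p$ kills them too, and is therefore proportional to $D$.
\end{proof}

\begin{claim}\label{claim:radial}
Let $Q\in X$ be a zero of $\partial$ other than the origin, or a radial point. Then $Q=(z-\alpha)^r(z-\beta)^{r'}$ with $\alpha\neq\beta$ and $r\geq r'\geq 1$. Moreover:
\begin{enumerate}
\item if $Q$ is a zero, then $r=r'$ and $s_2(Q)\neq 0$, and the eigenvalues of the linear part are $0$ and $\pm j(\alpha-\beta)$ for $2\leq j\leq r$;
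\item if $Q$ is radial, then $r>r'$, and with $\theta=d/(r-r')\in\bF_p^\times$ the exponents are
$$j\theta\quad(2\leq j\leq r)\qquad\text{and}\qquad -j\theta\quad(2\leq j\leq r').$$
\end{enumerate}
\end{claim}
\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}
Say that $\partial-\lambda\eps$ vanishes at $Q$, where $\lambda\in k$. On $M_d$ we have
$$\partial-\lambda\eps=\xi_\phi-\frac{s_2-s_2(Q)}{d}\,\xi_1,\qquad \phi=z^2-\lambda z-\frac{s_2(Q)}d .$$
So $\xi_\phi$ vanishes at $Q$, and every root of $Q$ is a root of $\phi$. The only polynomial in $X$ with a single root is the origin $z^d$. Thus $Q$ has the stated form, $\phi=(z-\alpha)(z-\beta)$ and $\lambda=\alpha+\beta$. From $r\alpha+r'\beta=0$ we get $(\alpha,\beta)=(r'\gamma,-r\gamma)$ for some $\gamma\neq 0$. Then
$$\alpha-\beta=d\gamma,\qquad\lambda=(r'-r)\gamma,\qquad s_2(Q)=drr'\gamma^2.$$
In particular $\lambda=0$ if and only if $r=r'$.

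The stratum $\Sigma$ through $Q$ is a surface to which $\xi_1$ is tangent. So it meets $X$ transversally, along the orbit of $Q$. The conormal space of that orbit in $X$ is thus the conormal space of $\Sigma$ in $M_d$. The derivation $(s_2-s_2(Q))\xi_1$ maps the ideal of $\Sigma$ into $\fm_Q^2$, so it acts by zero on this space. By Lemma \ref{lem:polynomials}(b), the eigenvalues of $\partial-\lambda\eps$ on it are $j(\alpha-\beta)$ for $2\leq j\leq r$, and $j(\beta-\alpha)$ for $2\leq j\leq r'$. If $\lambda=0$, then $\partial$ vanishes along the orbit and we get (a). Otherwise we divide by $-\lambda$ and get (b).
\end{proof}

The two claims show that $\partial$ is admissible.

\begin{theorem}\label{thm:second}
With the notations as above, let $Y=X/\partial$. Then:
\begin{enumerate}
\item $Y$ is $\bQ$-factorial, $K_Y$ is Cartier and $\depth\sO_{Y,\mathbf 0}\leq 3$;
\item if $n$ is even, then $Y$ is regular away from $\mathbf 0$ and $\depth\sO_{Y,\mathbf 0}=2$;
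\item $Y$ is canonical if and only if $p\leq n(n+3)/2$;
\item $Y$ is terminal if $p\leq n(n+3)/2-2$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $n$ is even then $d$ is odd, so the origin is the only zero of $\partial$ by Claim \ref{claim:radial}. Hence (a) and (b) follow from Propositions \ref{prop:local} and \ref{prop:depth}. We prove (c) and (d) in three steps.

\medskip
\textsc{Step 1: Canonicity.}
By Claim \ref{claim:radial}(a) and Proposition \ref{prop:local}(b), any singular point of $Y\setminus\{\mathbf 0\}$ is \'etale-locally toric of type $\frac1p(0,2,-2,\dots,r,-r)$, with $r=d/2\geq 3$. All the Reid--Tai sums of this singularity are equal to $r-1\geq 2$. So it is terminal by the toric criterion \cite[(4.11)]{Rei87}, which does not depend on the characteristic.

If $p\leq t$ then $\nu>0$, and by Proposition \ref{prop:RT} every divisor with center $\mathbf 0$ has positive log discrepancy. These log discrepancies are integers, so $Y$ is canonical. If $p>t$, then $Y$ is not klt by Lemma \ref{lem:blowup}.

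\medskip
\textsc{Step 2: Reduction to one radial orbit.}
From now on $p\leq t-2$, that is, $\nu\geq 3$. Let $F$ be a divisor with center $\mathbf 0$, and take $x$ and $b$ as in Proposition \ref{prop:RT}. We must show that $A=A(F;Y)>1$, and we may assume that $0<b<1$.
\begin{itemize}
\item If $\partial(x)=0$, then $h$ and $s_2^p$ do not vanish at $x$. Their degrees are $p-1$ and $2p$, so $2b\in\bZ$ and $A\geq 3/2$.
\item If $\partial(x)\neq 0$ and $x$ is not radial, then
$$A\geq 2b+\{-2b\}+\{-3b\}+\{-4b\}=\lceil 2b\rceil+\{-3b\}+\{-4b\}>1.$$
\item If $x$ is radial with $r'\geq 2$, then $2\theta$ and $-2\theta$ are non-zero exponents. Their contributions add up to $1$, so $A\geq\nu b+1>1$.
\end{itemize}

\medskip
\textsc{Step 3: The radial orbit with $(r,r')=(n,1)$.}
Here $\theta=d/(d-2)$ and $b=l/p$ with $0<l<p$. For $2\leq j\leq n$, let $g_j\in\{1,\dots,p-1\}$ be the residue of $-jl\theta$. We have $pA\geq\nu l+\sum_jg_j$. Suppose for a contradiction that
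\begin{equation}\label{eq:small}
\nu l+\sum_{j=2}^ng_j\leq p .
\end{equation}
A sum of $g_j$'s with distinct indices is then less than $p$. In particular
\begin{equation}\label{eq:recursion}
g_{j+2}=g_j+g_2\qquad(3\leq j\leq n-2).
\end{equation}

Next we check that $2g_2<p$ and $2g_3<p$. If $n\geq 5$, then $2g_2+2g_3=g_2+g_3+g_5<p$. If $n=4$, then $\nu=15-p$ and $p\leq 11$, and \eqref{eq:small} gives $g_j\leq p-\nu-2=2p-17<p/2$ for all $j$.

The congruences $g_4\equiv 2g_2$ and $2g_3\equiv g_2+g_4$ modulo $p$ are therefore equalities. With \eqref{eq:recursion}, they show that $g_j=jg$ for all $j$, where $g=g_3-g_2$ is a positive integer congruent to $-l\theta$. Thus $\sum_jg_j=g(t-d)$. Since $2(t-d)>t>p$, we must have $g=1$.

Now $-l\theta=1$ in $\bF_p$ means that $p$ divides the positive integer $(l+1)d-2$. Hence $p+2\leq(l+1)d$. On the other hand, \eqref{eq:small} reads $\nu l+t-d\leq p$, that is, $\nu(l+1)\leq d+1$. Using \eqref{eq:numerics} we obtain
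$$\nu(p+2)\leq\nu(l+1)d\leq d(d+1)=2p+2\nu .$$
So $\nu\leq 2$, which is a contradiction.
\end{proof}

Theorems \ref{intro:isolated} and \ref{intro:Cartier} follow from Theorems \ref{thm:first} and \ref{thm:second}. Indeed, the primes $p\leq n+1$ excluded in the second example satisfy $p<n(n+1)/2$.

\section{Bounds on the characteristic}
To bound $p$, we choose weights adapted to the Jordan form of a nilpotent zero. On surfaces, such zeros are studied from the point of view of adjoint foliated singularities in \cite{SS21,Hir26}.

\begin{theorem}\label{thm:bound}
Let $\sF$ be a $1$-foliation of rank one on a regular variety $X$ of dimension $n$, such that $X/\sF$ is klt and not Cohen--Macaulay. Then $p\leq n(3n-1)/2$. If $n=4$ then $p\leq 13$, and every prime $p\leq 13$ occurs.
\end{theorem}
\begin{proof}
Fourfold examples are given by Theorem \ref{thm:first} for $p\leq 7$, and by Theorem \ref{thm:second} for $7\leq p\leq 13$. It remains to prove the bounds.

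\medskip
\textsc{Step 1: The general bound.}
By Proposition \ref{prop:local} there is a closed point $x$ at which a local generator $\partial$ of $\sF$ vanishes with nilpotent linear part. Lifting a Jordan basis, we find regular parameters at $x$ of the form
$$\partial^jz_i\quad(0\leq j<\ell_i),\qquad\text{with }\partial^{\ell_i}z_i\in\fm_x^2 .$$
Let $\ell=\max_i\ell_i$, and give $\partial^jz_i$ the weight $\ell+j$. These weights have greatest common divisor $1$. The elements of $\fm_x^2$ have weighted order $\geq 2\ell\geq\ell+\ell_i$, so Lemma \ref{lem:blowup}(a) applies. It gives
$$p\leq n\ell+\sum_i\frac{\ell_i(\ell_i-1)}2\leq n^2+\frac{n(n-1)}2=\frac{n(3n-1)}2 .$$

\medskip
\textsc{Step 2: Normal forms in dimension four.}
Assume that $n=4$ and $p\geq 17$. If $\ell\leq 3$, the first inequality above gives $p\leq 15$. So $\ell=4$, and there are regular parameters $u_0,\dots,u_3$ such that
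$$\partial=u_1\partial_{u_0}+u_2\partial_{u_1}+u_3\partial_{u_2}+f\partial_{u_3},\qquad f\in\fm_x^2 .$$
Let $c$ and $c'$ be the coefficients of $u_0^2$ and $u_0u_1$ in the Taylor series of $f$. We apply Lemma \ref{lem:blowup}(a) with weights $(w,w+1,w+2,w+3)$, which is allowed when $f$ has weighted order $\geq w+4$. If $c=c'=0$, we can take $w=2$ and get $p\leq 14$. Two cases remain, in which we write $f_0$ for the part of $f$ of weight $w+4$:
\begin{itemize}
\item $c=0\neq c'$. We take $w=3$, so $f_0=c'u_0u_1$ and $p=17$.
\item $c\neq 0$. We take $w=4$, so $f_0=cu_0^2$ and $p\in\{17,19\}$.
\end{itemize}
Let $\partial_0$ be the homogeneous derivation of $k[u_0,\dots,u_3]$ obtained by replacing $f$ with $f_0$. In the identity $\partial^p(u_i)\,\partial(u_j)=\partial^p(u_j)\,\partial(u_i)$, take the part of weight $\deg u_i+\deg u_j+p+1$. This shows that $\partial_0$ is $p$-closed. For $w=4$ its only zero is the origin. For $w=3$ it vanishes along the $u_0$-axis, where the linear part has characteristic polynomial $\rho^4-c'u_0\rho$. So $\partial_0$ is admissible.

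\medskip
\textsc{Step 3: The exponents are not in $\bF_p$.}
A radial point of $\partial_0$ with $\lambda=1$ is given by $u_{j+1}=(w+j)u_j$ for $j\leq 2$, together with $c'u_0=120$ if $w=3$, or $cu_0=840$ if $w=4$. At this point, the linear part of $\eps-\partial_0$ has characteristic polynomial
$$\prod_{j=0}^3(w+j-\rho)-\partial_{u_0}f_0-(w-\rho)\,\partial_{u_1}f_0=
\begin{cases}
(\rho+1)(\rho-6)(\rho^2-13\rho+60)&\text{if }w=3,\\
(\rho+1)(\rho-12)(\rho^2-11\rho+70)&\text{if }w=4.
\end{cases}$$
By Lemma \ref{lem:weights}(b) it must split over $\bF_p$. The quadratic factors have discriminants $-71$ and $-159$. Modulo $17$ these are $14$ and $11$, neither of which is a square. Modulo $19$ the second one is $12$, which is not a square either. This contradiction shows that $p\leq 13$.
\end{proof}

\end{document}
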